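\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\def\pr{\textup{P}}
\def\ex{\textup{E}}
\def\eps{\varepsilon}
\def\R{\mathbb R}
\def\K{\mathcal K}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Solutions on low-dimensional faces]{On random quadratic optimization with arbitrarily many constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A random quadratic form on the standard simplex is known to have a sparse minimum point. Chen and Pittel asked for random quadratic programs with many linear constraints whose solutions are, likewise, close to extreme points. We show that no condition on the constraints is needed. If $Q$ is an $n\times n$ GOE matrix and $\K\subseteq\R^n$ is any closed convex set, then the minimum of $x^TQx$ on $\K$ lies on a face of dimension above $k$ with probability $O(e^{-k^2/256})$, for all $k\ge Cn^{1/3}$. An arbitrary concave function may be added to the objective, and in this class the threshold $n^{1/3}$ for such a tail bound is sharp. For local minima, in a fixed range of scales, the largest likely face dimension over all polytopes is shown to be of exact order $n^{1/2}$. Up to logarithms, the latter upper bound extends to i.i.d. entries with a bounded density and (sub)exponential tails. The main ingredient is a monotonicity property of global minima, which replaces the union bound over the faces.
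\end{abstract}

\maketitle

\section{Introduction and main results}

We study the problem
\begin{equation}\label{QP}
\min\ x^TQx+\varphi(x)\quad\text{ s.t. }\ x\in\K,
\end{equation}
where $Q$ is a random symmetric $n\times n$ matrix, $\K\subseteq\R^n$ is a fixed closed convex set, and $\varphi$ is a fixed continuous function on $\K$, for instance a linear one. For $\varphi=0$ and $\K$ the standard simplex, \eqref{QP} is the standard quadratic optimization problem (StQP) of Bomze \cite{Bom}. It contains the maximum clique problem, and so is NP-hard.

The random StQP is by now well understood. Chen, Peng and Zhang \cite{CPZ} discovered that its solution has few positive components. Chen and Peng \cite{CP} proved that, for a matrix from the Gaussian orthogonal ensemble (GOE), there are at most two with high probability (whp). Chen and Pittel \cite{CPit} obtained polylogarithmic bounds for a wide class of distributions. Recently Chen \cite{C1,C2} found the asymptotic probability that the GOE solution is not a vertex, and showed that the doubly nonnegative relaxation is exact whp.

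In the concluding section of \cite{CPit}, Chen and Pittel raised the problem of finding random quadratic programs with many linear constraints whose solutions are likely to be close to an extreme point of the feasible polyhedron. The natural measure of closeness is the dimension of the face that carries the solution. For $x\in\K$ let
\[
L(x)=\{v:\ x\pm sv\in\K\text{ for some }s>0\},\qquad d(x)=\dim L(x).
\]
So $d(x)$ is the dimension of the smallest face containing $x$. On the simplex, $d(x)+1$ is the support size. On a polyhedron, the constraints active at $x$ have rank $n-d(x)$. On a compact $\K$, the point $x$ is a convex combination of at most $d(x)+1$ extreme points. Let $D_n$ be the largest value of $d(x)$ over the global minimum points of \eqref{QP}, with $D_n=0$ if there are none.

The available approach to $D_n$ is to note that $Q$ is unlikely to be positive semidefinite along a given face, and to sum over the faces. For a general polytope this gives nothing. Indeed, $Q$ is typically positive definite on a subspace of dimension about $n/2$, and $\K$ may have faces nearly parallel to every subspace. Nevertheless $D_n$ is small for every $\K$.

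We normalize the GOE to have density proportional to $\exp(-\tr Q^2/4)$, i.e. $Q=(M+M^T)/\sqrt2$ with $M_{i,j}$ i.i.d. standard normal. The letters $c,C$ denote positive absolute constants, which may change from line to line, and $k$ is a positive integer.

\begin{theorem}\label{A}
Let $Q$ be a GOE matrix and $\K\subseteq\R^n$ any closed convex set. Suppose that $\varphi(x)-\kappa|x|^2$ is concave for some $\kappa\ge0$. Then
\[
\pr\{D_n>k\}\le 3e^{-k^2/256}\qquad\text{for all }k\ge C\bigl(n^{1/3}+\kappa^2\bigr).
\]
\end{theorem}

\noindent{\bf Notes.} {\bf (i)} For a polyhedron with any number of constraints and a linear $\varphi$, the active constraints at the solution thus have rank $n-O(n^{1/3})$ whp. {\bf (ii)} By conditioning, $\K$ and $\varphi$ may be random, if they are independent of $Q$. {\bf (iii)} The theorem covers the smoothed model, with the matrix $Q_0+\sigma Q$, where $Q_0$ is arbitrary subject to $\lambda_{\max}(Q_0)\le1$. There $D_n=O(n^{1/3}+\sigma^{-2})$ whp. {\bf (iv)} The rate $k^2$ is the right one. If $\varphi=0$ and $\K$ is a $(k+1)$-dimensional cube centered at $0$, then the center is optimal with probability $e^{-\Theta(k^2)}$, see \cite{DM}.

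For programs in standard form we obtain a sparsity statement.

\begin{theorem}\label{B}
In Theorem \ref{A}, let $\K=\{x\ge0:\,Ax=b\}$, where $A$ has rank $m\ge1$. Let $K_n$ be the largest support size of a global minimum point. Then
\[
\pr\{K_n>m+k\}\le4e^{-k^2/256}
\]
for all $k\ge C\bigl((m\log(en/m))^{1/3}+\log^{1/2}(en)+\kappa^2\bigr)$.
\end{theorem}

A vertex can have $m$ positive components, so it is the excess $k$ that matters. Summation over the supports gives the square root of $m\log(en/m)$ in place of the cube root.

At the threshold in Theorem \ref{A}, the worst-case tail changes abruptly.

\begin{theorem}\label{C}
Let $Q$ be a GOE matrix and $k\le cn^{1/3}$. There exist a polytope $\K\subset\R^n$ and a concave quadratic polynomial $\varphi$ such that
\[
\pr\{D_n\ge k\}\ge n^{-2k}.
\]
\end{theorem}

So, as $k$ passes from $cn^{1/3}$ to $Cn^{1/3}$, the quantity $-\log\sup_{\K,\varphi}\pr\{D_n\ge k\}$, taken over concave $\varphi$, jumps from $O(n^{1/3}\log n)$ to order $n^{2/3}$.

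Turn to local minima, and to more general distributions. Let $\varphi$ be linear. Given $0<r\le R$, let $D_n(r,R)$ be the largest $d(x)$ over all local minimum points with $r\le|x|\le R$. Put $\nu=1+\lfloor\log_2(R/r)\rfloor$. If $\K$ is a subset of the simplex, for example, then $r=n^{-1/2}$ and $R=1$ cover all of $\K$.

\begin{theorem}\label{D}
Let $\K\subseteq\R^n$ be any closed convex set.

{\bf (1)} If $Q$ is a GOE matrix, then $\pr\{D_n(r,R)>k\}\le4\nu e^{-k^2/256}$ for $k\ge Cn^{1/2}$.

{\bf (2)} Let $Q_{i,j}$, $i\le j$, be i.i.d. with a density bounded by $p$. If $\pr\{|Q_{1,1}|\le B\}\ge1/2$, then
\[
\pr\{D_n(r,R)>k\}\le n^2\pr\{|Q_{1,1}|>B\}+C\nu\,(68pnB)^n\exp\Bigl(-\frac{c(k-1)^2}{p^2B^2}\Bigr).
\]
\end{theorem}

\noindent{\bf Note.} Let $\nu\le e^n$. By (2), whp $D_n(r,R)=O(\sqrt{n\log n})$ for uniform entries. If $\pr\{|Q_{1,1}|>x\}=O(e^{-x^b})$, as for the exponential and normal laws, the bound is $O(n^{1/2}(\log n)^{1/2+1/b})$.

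\begin{theorem}\label{E}
There exist polytopes $\K\subset\R^n$ such that, for a GOE matrix $Q$ and $\varphi=0$, whp $D_n(1,2)\ge cn^{1/2}$.
\end{theorem}

Hence global minima are atypical among local ones, and Theorem \ref{A} cannot be deduced from local optimality conditions of any order.

The closest earlier result we know for general polytopes is due to Sellke \cite{Sel}, who built on an idea of Subag \cite{Sub} to settle a conjecture of Gamarnik and Jagannath. He proved that, on a polytope in the ball with $e^{o(n^2)}$ faces, all near-optima of a mixed $p$-spin Hamiltonian are close to faces of dimension $o(n)$. His proof is a union bound over the faces. We treat only quadratic objectives and exact minima, but with no restriction on the faces and with polynomially smaller dimension. For the simplex itself, the results cited above remain sharper than ours. The use of the second-order condition together with the rarity of definite random matrices comes from \cite{CP}. The proof of Theorem \ref{D} is a Kac--Rice computation (cf. \cite{ABC}) in Minty's parametrization \cite{Min} of the normal bundle, and the example in Theorem \ref{C} is built from Ruelle's probability cascades \cite{Rue}.

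Section \ref{sec:prel} collects the optimality conditions and two random matrix estimates. Section \ref{sec:proofs} contains the proofs, and Section \ref{sec:concl} lists open questions.

\section{Preliminaries}\label{sec:prel}

For a subspace $L$, let $P_L$ be the orthogonal projection onto $L$, and $Q_L$ the restriction of the form $Q$ to $L$. We write $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms.

\begin{proposition}\label{opt}
\hfill
\begin{itemize}
\item[C.1] If $\varphi(x)=2g^Tx$ and $x$ is a local minimum point of \eqref{QP}, then for every $\Lambda>0$ the point of $\K$ nearest to $x-(Qx+g)/\Lambda$ is $x$.
\item[C.2] If $\varphi-\kappa|\cdot|^2$ is concave and $x$ is a local minimum point, then $Q_{L(x)}\succcurlyeq-\kappa I$.
\item[C.3] If $x$ minimizes $y^TQy+\varphi(y)$ over some set, $P\succcurlyeq0$ and $Px=0$, then $x$ minimizes $y^T(Q+P)y+\varphi(y)$ over that set.
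\end{itemize}
\end{proposition}

\begin{proof}
C.1 restates the inequalities $(Qx+g)^T(y-x)\ge0$, $y\in\K$. For C.2, call the objective $f$. For small $v\in L(x)$,
\[
0\le f(x+v)+f(x-v)-2f(x)\le2v^TQv+2\kappa|v|^2.
\]
In C.3, the value at $x$ is unchanged and no other value decreases.
\end{proof}

We use three standard facts about the GOE. First, $Q_L$ is a GOE matrix on $L$, independent of $Q-P_LQP_L$. Second (see \cite[Theorem II.11]{DS}),
\begin{equation}\label{edge}
\pr\{\lambda_{\min}(Q)<-2\sqrt n-s\}\le e^{-s^2/4},\qquad s\ge0,
\end{equation}
and symmetrically for $\lambda_{\max}$. Third, for a fixed symmetric $H$ and a Borel set $U$, the form of the density gives
\begin{equation}\label{shift}
\pr\{Q+H\in U\}=\ex\Bigl[1_{\{Q\in U\}}\exp\Bigl(\tfrac12\tr(QH)-\tfrac14\tr H^2\Bigr)\Bigr].
\end{equation}

Call a set $U$ of symmetric matrices \emph{increasing} if $G\in U$ and $G'\succcurlyeq G$ imply $G'\in U$. The next lemma says that an increasing set of nearly positive matrices gains a large factor under a shift, however small its probability is.

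\begin{lemma}\label{gain}
Let $G$ be a $k\times k$ GOE matrix and $t=\sqrt k/4$. If $U$ is an increasing Borel subset of $\{G\succcurlyeq-(t/2)I\}$, then
\[
\pr\{G+tI\in U\}\ge\tfrac12e^{k^2/128}\,\pr\{G\in U\}.
\]
In particular, $\pr\{G\succcurlyeq0\}\le2e^{-k^2/128}$.
\end{lemma}

\begin{proof}
Let $U_1$ consist of the matrices in $U$ with at least $k/2$ eigenvalues above $2t$, and let $U_2=U\setminus U_1$. It suffices to show that $\pr\{G+tI\in U\}\ge e^{k^2/128}\pr\{G\in U_j\}$ for $j=1,2$.

On $U_1$ we have $\tr G\ge kt-kt/4$. By \eqref{shift},
\[
\pr\{G+tI\in U_1\}\ge e^{3kt^2/8-kt^2/4}\,\pr\{G\in U_1\}=e^{k^2/128}\,\pr\{G\in U_1\}.
\]

On $U_2$, let $\Psi$ keep the eigenvectors and apply to the eigenvalues $s_i$ the strictly increasing function
\[
\psi(s)=s-t+\tfrac25\min\{s+t/2,\ 5t/2\},\qquad s\ge-t/2.
\]
Since $s-t\le\psi(s)\le s$, we have $\Psi(G)+tI\succcurlyeq G$, whence $\Psi(U_2)+tI\subseteq U$. Also $\psi(s)^2\le s^2+2t^2$. So the density at $\Psi(G)$ is at least $e^{-kt^2/2}=e^{-k^2/32}$ times the density at $G$. In spectral coordinates Lebesgue measure has the weight $\prod_{i<j}|s_i-s_j|$. Therefore the injective map $\Psi$ has the Jacobian
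\[
\prod_i\psi'(s_i)\prod_{i<j}\frac{\psi(s_i)-\psi(s_j)}{s_i-s_j}.
\]
Every factor is at least $1$. More than $k/2$ eigenvalues lie in $[-t/2,2t]$, where $\psi$ has slope $7/5$, so the Jacobian is at least $(7/5)^{k^2/8}$. Finally, $\frac18\log\frac75-\frac1{32}>\frac1{128}$.
\end{proof}

The last assertion of the lemma has the following non-Gaussian counterpart.

\begin{lemma}\label{iid}
Let $Q_{i,j}$, $i\le j$, be i.i.d. on $[-B,B]$ with a density bounded by $2p$. If $L$ is an $\ell$-dimensional subspace orthogonal to the all-ones vector, then
\[
\pr\{Q_L\succcurlyeq0\}\le C\exp\bigl(-c\ell^2/(pB)^2\bigr).
\]
\end{lemma}

\begin{proof}
Let $h(Q)$ be the Frobenius distance from $Q_L$ to the positive semidefinite cone. It is a convex, $\sqrt2$-Lipschitz function of the independent entries. Talagrand's inequality \cite{Tal} for such functions gives
\[
\pr\{|h-\ex h|\ge u\}\le Ce^{-cu^2/B^2}.
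\]
So we only need $\ex h\ge c\ell/p$.

Subtracting the common mean from all entries does not change $Q_L$. A centered entry $X$ satisfies $\ex|X-s|\ge\max\{\delta,|s|\}$ for all $s$, where $\delta=1/(8p)$. The right side equals $\ex|\delta\eps-s|$ for a random sign $\eps$, so $X$ dominates $\delta\eps$ in the convex order. Replacing the entries one at a time, we get $\ex h(Q)\ge\delta\,\ex h(S)$, where $S$ is a symmetric matrix of independent signs. Now $h(S)+h(-S)\ge\|S_L\|_F$. By symmetry and the Khinchin--Kahane inequality,
\[
\ex h(S)\ge c\bigl(\ex\|S_L\|_F^2\bigr)^{1/2}.
\]
With $P=P_L$, we have
\[
\ex\|S_L\|_F^2=\sum_iP_{i,i}^2+2\sum_{i<j}(P_{i,i}P_{j,j}+P_{i,j}^2)\ge(\tr P)^2=\ell^2.\qedhere
\]
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Global minima}

In this subsection $Q$ is a GOE matrix and $t=\sqrt k/4$. For $\Lambda\ge0$, put
\[
\rho(k,\Lambda):=2\exp\Bigl(-\frac{k^2}{128}+\frac{\Lambda\sqrt k}{8}+\frac k{64}\Bigr).
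\]
We start with finite sets. The point of the following bound is that it does not involve the size of the set.

\begin{lemma}\label{finite}
Let $\mathcal X\subset\R^n$ be finite and $\varphi:\mathcal X\to\R$ arbitrary. To each $x\in\mathcal X$ assign a $k$-dimensional subspace $L_x\perp x$. Let $X$ be the first minimizer of $x^TQx+\varphi(x)$ in a fixed ordering of $\mathcal X$. Then
\[
\pr\bigl\{Q_{L_X}\succcurlyeq-(t/2)I,\ \ X^TQX\ge-\Lambda|X|^2\bigr\}\le\rho(k,\Lambda).
\]
\end{lemma}

\begin{proof}
Let $U_x$ be the set of matrices for which the event in question holds and $X=x$. These sets are disjoint, so
\begin{equation}\label{pack}
\sum_x\pr\{Q+tI\in U_x\}\le1.
\end{equation}
As in C.3, the set $U_x$ is stable under adding any $P\succcurlyeq0$ with $Px=0$.

Fix $x$. Write $L=L_x$ and $u=x/|x|$, with $u=0$ if $x=0$. We remove the shift $tI$ in three stages. First, $I-uu^T-P_L$ is a projection that annihilates $x$, so
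\[
\pr\{Q+tI\in U_x\}\ge\pr\{Q+tP_L+tuu^T\in U_x\}.
\]
Second, $Q+tP_L\in U_x$ implies $u^TQu\ge-\Lambda$, because $P_Lu=0$. By \eqref{shift} with $H=tuu^T$,
\[
\pr\{Q+tP_L+tuu^T\in U_x\}\ge e^{-t\Lambda/2-t^2/4}\,\pr\{Q+tP_L\in U_x\}.
\]
Third, condition on $Q-P_LQP_L$. The values of $Q_L$ for which $Q\in U_x$ form an increasing set, again because $L\perp x$. This set is contained in $\{Q_L\succcurlyeq-(t/2)I\}$. By Lemma \ref{gain},
\[
\pr\{Q+tP_L\in U_x\}\ge\tfrac12e^{k^2/128}\,\pr\{Q\in U_x\}.
\]
Altogether, $\pr\{Q\in U_x\}\le\rho(k,\Lambda)\,\pr\{Q+tI\in U_x\}$. Sum over $x$ and use \eqref{pack}.
\end{proof}

\begin{theorem}\label{master}
Let $\K,\varphi,\kappa$ be as in Theorem \ref{A}, let $\kappa<\sqrt k/8$, and let $Y\subseteq\K$ be closed. Consider the event that some global minimum point $x$ of \eqref{QP} lies in $Y$ and has $d(x)>k$, and that $y^TQy\ge-\Lambda|y|^2$ for all $y\in Y$. Its probability is at most $\rho(k,\Lambda)$.
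\end{theorem}

\begin{proof}
For $\delta>0$, let $S_\delta$ be the set of pairs $(x,L)$ such that $x\in Y$, $|x|\le1/\delta$, $L\perp x$, $\dim L=k$, and $x+v\in\K$ for all $v\in L$ with $|v|\le\delta$. This set is compact, and so is its projection $Y_\delta$ to the first coordinate. Every $x\in Y$ with $d(x)>k$ belongs to $Y_\delta$ for all small $\delta$. So it suffices to bound, for a fixed $\delta$, the probability of the event $\mathcal E$ that $Y_\delta$ contains a global minimum point and the inequality with $\Lambda$ holds on $Y$.

Take a finite $(1/j)$-net $\mathcal X_j$ of $Y_\delta$. For each $x\in\mathcal X_j$ choose $L_x$ with $(x,L_x)\in S_\delta$, and let $X_j$ be the minimizer over $\mathcal X_j$. Suppose $\mathcal E$ holds, and let $(x,L)$ be a limit point of $(X_j,L_{X_j})$. By continuity, $x$ is a global minimum point. Since $(x,L)\in S_\delta$, we have $L\subseteq L(x)$, and so $Q_L\succcurlyeq-\kappa I$ by C.2. As $\kappa<t/2$, the event of Lemma \ref{finite} holds for $\mathcal X_j$ for all large $j$. Fatou's lemma gives $\pr(\mathcal E)\le\rho(k,\Lambda)$.
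\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Take $Y=\K$ and $\Lambda=2\sqrt n+k/4$. By Theorem \ref{master} and \eqref{edge},
\[
\pr\{D_n>k\}\le e^{-k^2/64}+2\exp\Bigl(-\frac{k^2}{128}+\frac{\sqrt{kn}}4+\frac{k^{3/2}}{32}+\frac k{64}\Bigr).
\]
For $k\ge Cn^{1/3}$ with $C$ large, the three positive terms in the exponent total at most $k^2/256$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $j\ge k$ and $s=m+j+1\le n$. A feasible point with support size $s$ has $d(x)\ge s-m>j$. Let $Y$ consist of the feasible points with support size at most $s$, and let
\[
\Lambda=4\sqrt{s\log(en/s)}+j/4.
\]
Apply \eqref{edge} to the $\binom ns\le(en/s)^s$ principal submatrices of order $s$. We find that $y^TQy\ge-\Lambda|y|^2$ on $Y$, except with probability $e^{-j^2/64}$. Further,
\[
s\log(en/s)\le m\log(en/m)+(j+1)\log(en),
\]
which is an arbitrarily small multiple of $j^3$ when $C$ is large. Hence $\rho(j,\Lambda)\le2e^{-j^2/256}$. By Theorem \ref{master}, $\pr\{K_n=s\}\le3e^{-j^2/256}$. It remains to sum over $j\ge k$.
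\end{proof}

\subsection{The threshold $n^{1/3}$}

Here we prove Theorem \ref{C}. We construct a random family of $k$-dimensional cubes with affine costs, independent of $Q$, in such a way that the best cube tends to be parallel to a subspace on which $Q$ is positive definite. At the end we turn the family into a single quadratic program. Taking $c$ small, we may assume that $n$ is large.

Let $d=n-3$, and let $A$ be the leading $d\times d$ block of $Q$. Put $J=k+2$ and $a=6J\sqrt d$. Call $A$ \emph{regular} if
\[
\|A\|\le3\sqrt d,\qquad|\tr A|\le d,\qquad\tr A^2\ge3d^2/4.
\]
This happens with probability at least $0.9$.

\subsubsection{The cubes}
Let $0<\beta_1<\dots<\beta_J$, to be chosen later. Grow a tree of depth $J$ in which the children of each node at depth $j-1$ are the points $(e,y)\in\R\times\R^d$ of an independent Poisson process with intensity $\exp(\beta_je)\,de\,dy$. A leaf $\alpha$ is a sequence $(e_1,y_1),\dots,(e_J,y_J)$. Put $s_0=0$, $s_j=y_1+\dots+y_j$, and
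\[
L=\operatorname{span}\{y_j-y_{j+1}:\ 1\le j\le k\}.
\]
The subspace $L$ has dimension $k$ almost surely, and it depends only on the parent of $\alpha$. Let $Z\subset L$ be the cube centered at $0$ with half-side $\delta=(ka\beta_J)^{-1/2}$, its axes given by the Gram--Schmidt process. To the leaf $\alpha$ attach the cube $Z_\alpha=s_J+Z$ and the affine cost
\[
c_\alpha(s_J+w)=\sum_{j=1}^J\bigl(e_j+a|y_j|^2\bigr)+2ay_J^Tw,\qquad w\in Z.
\]
The auxiliary problem is to minimize $z^TAz+c_\alpha(z)$ over all $\alpha$ and $z\in Z_\alpha$.

Fix a regular $A$, and define
\[
A_j=A\Bigl(I+\frac{J-j}aA\Bigr)^{-1},\qquad B_j=aI+A_j,\qquad\xi_j=y_j+A_{j-1}s_{j-1}/a.
\]
Then $A_J=A$, $A_{j-1}=aA_jB_j^{-1}$, $AA_j\succcurlyeq\frac23A^2$ and $\frac a2I\preccurlyeq B_j\preccurlyeq2aI$. Completing the square in $y_j$ gives
\[
a|y_j|^2+s_j^TA_js_j=s_{j-1}^TA_{j-1}s_{j-1}+\xi_j^TB_j\xi_j,\qquad ay_j+A_js_j=B_j\xi_j.
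\]
Therefore, with $E_j=e_j+\xi_j^TB_j\xi_j$, the objective at $s_J+w$ equals
\begin{equation}\label{value}
E_1+\dots+E_J+2w^TB_J\xi_J+w^TAw,
\end{equation}
and
\begin{equation}\label{diff}
a(y_j-y_{j+1})=B_j\xi_j-a\xi_{j+1}.
\end{equation}
Given the ancestors, the map $(e_j,y_j)\mapsto(E_j,\xi_j)$ preserves Lebesgue measure. So in the new coordinates the children of a node form a Poisson process with intensity
\[
\exp(\beta_jE)\,dE\cdot\exp(-\beta_j\xi^TB_j\xi)\,d\xi,
\]
whatever the ancestors are. Thus the $\xi$'s are independent $N(0,(2\beta_jB_j)^{-1})$ marks, independent of the $E$'s.

For a node $\pi$ at depth $J-1$, let $S_\pi=E_1+\dots+E_{J-1}$. The basic property of Ruelle's cascades \cite[Section 2.3]{Pan} is that, for $\beta_1<\dots<\beta_{J-1}<\beta$,
\begin{equation}\label{ruelle}
\sum_\pi e^{-\beta S_\pi}<\infty\quad\text{almost surely}.
\end{equation}
Hence $S_\pi$ has an almost surely unique minimizer $\pi^*$. It is determined by the $E$'s, so the marks along its path are independent and have the normal laws above. Let $L^*$ be its subspace.

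\subsubsection{The subspace $L^*$}
Let all the ratios $\beta_{j+1}/\beta_j$, $j\le k$, tend to infinity. By \eqref{diff}, along the path to $\pi^*$ the vectors $\sqrt{2a\beta_j}\,(y_j-y_{j+1})$ converge jointly in law to independent vectors $v_j\sim N(0,B_j/a)$. Let $V$ be the matrix with columns $v_1,\dots,v_k$. For a unit $\theta\in\R^k$, the vector $V\theta$ is centered normal with covariance $\Sigma=I+\sum_j\theta_j^2A_j/a\preccurlyeq2I$. So
\[
\ex\bigl[\theta^TV^TAV\theta\bigr]=\tr A+\frac1a\sum_j\theta_j^2\tr(AA_j)\ge\frac{d^{3/2}}{12J}-d.
\]
The matrix $H=\Sigma^{1/2}A\Sigma^{1/2}$ has $\|H\|\le6\sqrt d$ and $\|H\|_F\le6d$. By the Hanson--Wright inequality \cite{Ver}, the form $\theta^TV^TAV\theta$ deviates from its mean by more than $C(\|H\|_F\sqrt u+\|H\|u)$ with probability at most $2e^{-u}$. Take $u=6k$ and a $\frac14$-net of at most $9^k$ unit vectors $\theta$, and treat $V^TV$ in the same way. We obtain that, with probability at least $0.8$,
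\[
\|V^TAV-\ex V^TAV\|\le Cd\sqrt k,\qquad\|V^TV\|\le Cd.
\]
Since $k\le cn^{1/3}$ with $c$ small, the term $d^{3/2}/(12J)$ dominates, and $V^TAV\succcurlyeq2V^TV$. Averaging over $A$, we can therefore fix $\beta_1,\dots,\beta_{J-1}$ so that
\begin{equation}\label{good}
\pr\{A\text{ is regular},\ A_{L^*}\succcurlyeq I\}\ge1/2.
\end{equation}

\subsubsection{The last level}
Condition on a regular $A$ and on the first $J-1$ levels. For a child of $\pi$ with mark $\xi$, put
\[
\gamma(\xi)=-\min_{w\in Z}\bigl(2w^TB_J\xi+w^TAw\bigr),\qquad\eta=(\beta_J/a)^{1/2}P_LB_J\xi.
\]
Under the normal law of $\xi$, the covariance of $\eta$ on $L$ is between $I/4$ and $I$. As $|w|\le(a\beta_J)^{-1/2}$ on $Z$, we have $0\le\beta_J\gamma\le2|\eta|+1$. So $M_\pi:=\ex\,e^{\beta_J\gamma(\xi)}$ lies in $[1,e^{Ck}]$.

The pairs $(E_J-\gamma(\xi),\xi)$ again form a Poisson process with a product intensity, the measure of the marks being multiplied by $e^{\beta_J\gamma}$. By \eqref{value}, the best objective value among the children of $\pi$ is therefore
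\[
S_\pi+\beta_J^{-1}\log(X_\pi/M_\pi)+\text{const}.
\]
Here the $X_\pi$ are independent standard exponentials, and the constant does not depend on $\pi$. The mark of the best child is independent of the $X$'s, and it has density $e^{\beta_J\gamma}/M_\pi\ge e^{-Ck}$ with respect to the normal law.

The probability that some other node does as well as $\pi^*$ is at most
\[
e^{Ck}\sum_{\pi\ne\pi^*}e^{-\beta_J(S_\pi-S_{\pi^*})},
\]
and this tends to $0$ as $\beta_J\to\infty$, by \eqref{ruelle}. Fix $\beta_J$ so that, with probability at least $1/4$, the event in \eqref{good} holds and $\pi^*$ is the strict winner.

On that event, suppose that the best child of $\pi^*$ has $|\eta|<1/(a\sqrt k)$. The conditional probability of this is at least $(c/(ak))^k$. The minimizer of \eqref{value} over all $w\in L^*$ then has $|w|\le(a/\beta_J)^{1/2}|\eta|<\delta$, so it is interior to $Z$. We conclude that, with probability at least
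\[
q:=\tfrac14\bigl(c/(ak)\bigr)^k,
\]
the auxiliary problem has a unique solution $(\alpha,z)$, and $z$ is in the relative interior of $Z_\alpha$.

\subsubsection{The polytope}
By Fubini's theorem, some realization of the tree has this property with probability at least $q$ over $Q$. Enumerate its leaves. For large enough $N$ and $M$, with probability at least $q/2$ the property holds, the winner is among the first $N$ leaves, and $\|Q\|\le M$. Choose distinct unit vectors $l_1,\dots,l_N\in\R^2$. For $\eps\in(0,1]$ and $T>0$ define, in $\R^d\times\R^2\times\R$,
\begin{align*}
\K&=\operatorname{conv}\bigl\{(z,\eps l_\alpha,\eps c_\alpha(z)):\ \alpha\le N,\ z\in Z_\alpha\bigr\},\\
\varphi(z,l,u)&=u/\eps+T\bigl(1-|l|^2/\eps^2\bigr).
\end{align*}
Every point of $\K$ has the form $x=\sum p_\alpha x_\alpha$, a convex combination with one point $x_\alpha$ from each lifted cube. The objective $f$ of \eqref{QP} satisfies
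\[
f(x)=\sum_\alpha p_\alpha f(x_\alpha)+\sum_{\alpha<\alpha'}p_\alpha p_{\alpha'}\Bigl[T|l_\alpha-l_{\alpha'}|^2-(x_\alpha-x_{\alpha'})^TQ(x_\alpha-x_{\alpha'})\Bigr].
\]
Choose $T$ so large that all brackets are positive whenever $\|Q\|\le M$ and $\eps\le1$. Then the minimum points lie in the lifted cubes, where $f=z^TAz+c_\alpha(z)+O(\eps)$ uniformly. So, for each $Q$ in our event and all small $\eps$, they lie in the relative interior of the winning cube, and $D_n\ge k$. By Fatou's lemma, some $\eps$ gives $\pr\{D_n\ge k\}\ge q/4$. As $ak\le n^{7/6}$ and $n$ is large, $q/4\ge n^{-2k}$. \qed

\subsection{Local minima}

Let $\varphi(x)=2g^Tx$. Splitting $[r,R]$ into $\nu$ dyadic ranges and rescaling $\K$ and $g$, we reduce Theorem \ref{D} to a bound for $D_n(1,2)$.

\subsubsection{The upper bound}
Let $Q$ have a density $q$ with respect to Lebesgue measure on the entries $Q_{i,j}$, $i\le j$. For $x\in\K\setminus\{0\}$, let $i=i(x)$ be the first index maximizing $|x_i|$, and let $Q'$ be the array of entries outside row and column $i$. For fixed $Q'$, the affine map from column $i$ to $Qx$ is triangular, with determinant $x_i^n$. So for each $h\in\R^n$ there is a unique $Q=Q[x,h,Q']$ with $Qx=h$. Define
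\[
\theta(x,h)=|x_i|^{-n}\int q(Q)\,1_{\{Q_{L(x)}\succcurlyeq0\}}\,dQ',\qquad Q=Q[x,h,Q'].
\]
This is the density of $Qx$ at $h$, times the conditional probability that $Q_{L(x)}\succcurlyeq0$. Let $\theta^*$ be the supremum of $\theta(x,h)$ over all $h$ and all $x\in\K$ with $1\le|x|\le2$ and $d(x)>k$.

\begin{lemma}\label{count}
For every $\Lambda>0$,
\[
\pr\{D_n(1,2)>k,\ \|Q\|\le\Lambda\}\le(34\Lambda/\sqrt n)^n\,\theta^*.
\]
\end{lemma}

\begin{proof}
For $z\in\R^n$, let $x(z)$ be the nearest point of $\K$, and let $h(z)=-g-\Lambda(z-x(z))$. Both $x(z)$ and $z-x(z)$ are $1$-Lipschitz.

Suppose that $\|Q\|\le\Lambda$ and that $x$ is a local minimum point with $1\le|x|\le2$ and $d(x)>k$. Put $z=x-(Qx+g)/\Lambda$. By C.1, $x=x(z)$ and $Qx=h(z)$. By C.2, $Q_{L(x)}\succcurlyeq0$. Also $z$ lies in the ball $\mathcal B$ of radius $4$ centered at $-g/\Lambda$, whose volume is at most $(17/\sqrt n)^n$.

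Thus, for some $i$, the matrix $Q$ is the image under
\[
\Phi_i:(z,Q')\mapsto Q[x(z),h(z),Q']
\]
of a point of the set $W_i$ defined by the conditions $z\in\mathcal B$, $i(x(z))=i$, $1\le|x(z)|\le2$, $d(x(z))>k$, $\|Q\|\le\Lambda$ and $Q_{L(x(z))}\succcurlyeq0$. This set is Borel, since $d(x)>k$ and the failure of $Q_{L(x)}\succcurlyeq0$ are both $F_\sigma$ conditions. The map $\Phi_i$ is locally Lipschitz near $W_i$. Differentiating the identity $Qx(z)=h(z)$, we find that almost everywhere on $W_i$ its Jacobian has absolute value
\[
|x_i|^{-n}\bigl|\det\bigl(Q\,Dx+\Lambda(I-Dx)\bigr)\bigr|\le|x_i|^{-n}(2\Lambda)^n.
\]
By the area formula, $\int_{\Phi_i(W_i)}q\le\int_{W_i}(q\circ\Phi_i)\,|\det D\Phi_i|$. Integrate over $Q'$ first, and sum over $i$. As the ranges of $z$ are disjoint for different $i$, the total is at most $(2\Lambda)^n\operatorname{vol}(\mathcal B)\,\theta^*$.
\end{proof}

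\begin{proof}[Proof of Theorem \ref{D}]
{\bf (1)} The vector $Qx$ is normal with covariance $|x|^2I+xx^T\succcurlyeq I$, so its density is at most $1$. Take a $k$-dimensional $L\subseteq L(x)$ orthogonal to $x$. Then $Q_L$ is independent of $Qx$, and Lemma \ref{gain} gives $\theta^*\le2e^{-k^2/128}$. For $\Lambda=2\sqrt n+k/4$ and $k\ge C\sqrt n$,
\[
(34\Lambda/\sqrt n)^n\le68^ne^{k\sqrt n/8}\le e^{k^2/256}.
\]
By \eqref{edge}, $\pr\{\|Q\|>\Lambda\}\le2e^{-k^2/64}$, and the claim follows.

{\bf (2)} At the cost of the first term in the bound, condition on $|Q_{i,j}|\le B$ for all $i,j$. The entries remain i.i.d., with a density at most $2p$, and $\|Q\|\le\Lambda:=nB$. Take a $(k-1)$-dimensional $L\subseteq L(x)$ orthogonal to the all-ones vector and to the coordinate vector $i(x)$. Then $Q_L$ depends on $Q'$ only. Column $i$ has a density at most $(2p)^n$, and $|x_i|\ge n^{-1/2}$. So
\[
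\theta^*\le(2p\sqrt n)^n\sup_L\pr\{Q_L\succcurlyeq0\},
\]
the supremum being over the $(k-1)$-dimensional subspaces orthogonal to the all-ones vector. Apply Lemmas \ref{iid} and \ref{count}.
\end{proof}

\subsubsection{The lower bound}

\begin{proof}[Proof of Theorem \ref{E}]
Let $k=\lceil c\sqrt n\rceil$ and $\ell=10^4k$. Write $\R^n=\R^{n-\ell}\oplus E$. A random choice gives a set $V$ of $e^S$ unit vectors in $\R^{n-\ell}$ with pairwise inner products at most $0.01$ in absolute value, where $S\sim\gamma n$ for an absolute constant $\gamma>0$. Let $\mathcal L$ be a $\frac1{20}$-net of the $k$-dimensional subspaces of $E$, in the metric $\|P_L-P_{L'}\|$. We can take $|\mathcal L|\le e^{Ck\ell}$. So, for $c$ small, $V$ can be split into classes $V_L$, $L\in\mathcal L$, each of size at least $e^{0.95S}$. Let $Z_L$ be a polytope in $L$ squeezed between the centered balls of radii $1/2$ and $1$, and put
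\[
\K=\operatorname{conv}\bigcup_{L\in\mathcal L}\ \bigcup_{v\in V_L}(v+Z_L).
\]
Each of the following statements holds whp.

(a) By the semicircle law and \eqref{edge}, $Q_E$ has $k$ eigenvalues above $\sqrt\ell$, and $\|Q_E\|\le3\sqrt\ell$. Hence we can select, using $Q_E$ only, an $L\in\mathcal L$ with $Q_L\succcurlyeq\frac12\sqrt\ell\,I$.

(b) The variables $v^TQv$, $v\in V_L$, are independent of $Q_E$. They have variance $2$ and covariances at most $2\cdot10^{-4}$. By Slepian's inequality, the best $v\in V_L$ has $v^TQv\le-1.9\sqrt S$. Fix this $v$.

(c) For distinct $u,u'\in V$, the variable $u^TQu+2u'^TQu$ has variance below $6.1$. Since $5.1^2/12.2>2$, a union bound shows that all these variables exceed $-5.1\sqrt S$. Consequently, for all $v'\in V\setminus\{v\}$,
\[
(v'-v)^TQv>\tfrac12\bigl(-5.1\sqrt S-3v^TQv\bigr)\ge0.3\sqrt S.
\]

(d) The vector $h=P_EQv$ is standard normal in $E$, independent of $L$ and $v$. So $|P_Lh|\le2\sqrt k$ and $|h|\le2\sqrt\ell$. By Gaussian concentration and a union bound, $|P_EQv'|\le\sqrt\ell+2\sqrt S$ for all $v'\in V$.

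Let $w=-Q_L^{-1}P_Lh$ and $x=v+w$. Then $|w|\le0.04$, so $1\le|x|\le2$ and $d(x)\ge k$. Also $Qx\perp L$. For a point $x'=v'+w'$ of any other piece, (c) and (d) give
\begin{align*}
(x'-x)^TQx&=(v'-v)^TQv+(v'-v)^TQw+(w'-w)^T(h+Q_Ew)\\
&\ge0.3\sqrt S-0.16\sqrt S-O(\sqrt\ell)\ge0.1\sqrt S.
\end{align*}
Any $y\in\K$ can be written as $y=x+u+s(x'-x)$, where $u\in L$, $s\in[0,1]$, and $x'$ is in the convex hull of the other pieces. Since $v^Ty\le1-0.99s$, both $s$ and $u$ tend to $0$ as $y\to x$. Using $u^TQu\ge0$, we get
\[
y^TQy-x^TQx\ge0.2s\sqrt S-Cs\|Q\|(|u|+s),
\]
which is nonnegative for $y$ close to $x$. So $x$ is a local minimum point.
\end{proof}

\section{Conclusion}\label{sec:concl}

The sparsity found in \cite{CPZ,CP,CPit} is an instance of a general phenomenon: a Gaussian quadratic objective pushes the solution to a low-dimensional face of any convex set. In particular, the solutions of test instances with GOE objectives remain nearly extreme, however elaborate the constraints are.

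Two questions are left open. First, Theorem \ref{C} shows that $n^{1/3}$ is the exact threshold for the tail bound, but the event it produces is rare, and its objective has a concave quadratic part. We have not determined the largest \emph{typical} value of $D_n$, which may be much smaller, perhaps polylogarithmic. A proof of this for all concave $\varphi$ could not afford to lose factors of order $n^{2k}$. Second, Lemma \ref{finite} uses the orthogonal invariance of the GOE. For other i.i.d. entries, we do not know whether the global minimum obeys a better bound than the one that Theorem \ref{D} gives for the local minima.

\end{document}
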